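\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Imag}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Isometric algebras on non-diffeomorphic Finsler manifolds]{Non-diffeomorphic Banach-Finsler manifolds with isometric algebras of smooth functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Myers-Nakai theorem fails for Banach-Finsler manifolds: the normed algebra $C^1_b(M)$ does not determine $M$ even up to local diffeomorphism. More precisely: (i) there is a complete Finsler manifold $M$, modeled on a weakly compactly generated space $X$ with a $C^1$ smooth norm, and a Banach space $Y$ not isomorphic to $X$, such that $M$ is isometric to $Y$ and $C^1_b(M)$ is isometric to $C^1_b(Y)$ as an algebra; (ii) in contrast, if one of two Finsler manifolds is modeled on a separable space with the Radon-Nikod\'ym property, then every metric isometry between them has a surjective isometric G\^ateaux derivative on a dense set, so the model spaces are isomorphic; and (iii) separability cannot be omitted in (ii), even for uniformly convex spaces. The examples in (i) and (iii) have density $\aleph_1$.
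\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

This paper deals with the question of whether a Banach-Finsler manifold $M$ can be recovered from its metric, or from the normed algebra $C^1_b(M)$ of bounded $C^1$ smooth functions with bounded derivative. For Riemannian manifolds there are two classical answers. By the Myers-Steenrod theorem \cite{MS}, a distance preserving bijection is a diffeomorphism. By the Myers-Nakai theorem \cite{My,Na}, which is a result of Banach-Stone type, an isometric isomorphism between the algebras comes from a Riemannian isometry. Garrido, Jaramillo and Rangel \cite{GJR} proved both results for infinite-dimensional Riemannian manifolds, the second one assuming completeness.

Jaramillo, Jim\'enez-Sevilla and S\'anchez-Gonz\'alez \cite{JJS} studied the problem for Finsler manifolds in the sense of Palais. They obtained the Myers-Nakai theorem for complete finite-dimensional manifolds, and for weakly compactly generated (WCG) Banach spaces with a $C^1$ smooth bump function. For complete, $C^1$ uniformly bumpable manifolds modeled on WCG spaces, they proved that the algebras are isometric exactly when there is a metric isometry which is a \emph{weakly} $C^1$ diffeomorphism. They pointed out that no Myers-Steenrod theorem was available to improve this to a $C^1$ diffeomorphism \cite[Remark 2.6]{JJS}.

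In finite dimensions, metric isometries are smooth if the Finsler structures are smooth \cite{DH} or just H\"older continuous (Matveev and Troyanov \cite{MT}). For continuous structures an isometry can fail to be differentiable at some points, as Calabi and Hartman showed \cite{CH}. However, it still has an invertible derivative almost everywhere, and it is $C^1$ smooth as soon as it preserves the algebras.

Our purpose is to show that in infinite dimensions even the model space can be lost, and to give a condition under which it is not. In Theorem \ref{main} we construct two manifolds which satisfy all the hypotheses of \cite[Corollary 2.7]{JJS} and have isometric algebras, but have no diffeomorphic non-empty open subsets. One of them is a Banach space with its norm. Thus the metric and the $C^1$ smooth functions, even taken together, do not determine the manifold. In Theorem \ref{positive} we prove that the metric alone does determine the model space if this space is separable and has the Radon-Nikod\'ym property (RNP), with no regularity assumption on the Finsler structures. Theorem \ref{sharp} shows that this fails for uniformly convex spaces of density $\aleph_1$.

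These results are related to the Lipschitz classification of Banach spaces. Non-isomorphic, Lipschitz equivalent spaces were found by Aharoni and Lindenstrauss \cite{AL}. Separable examples were recently given in \cite{OAI}, and Tanaka \cite{Ta} obtained a separable pair which is $(1+\varepsilon)$-Lipschitz equivalent for every $\varepsilon>0$. For Theorem \ref{main} we need a single map whose distortion tends to $1$ at \emph{every} point, with respect to a norm depending on the point, and which also preserves $C^1$ smooth functions. On the positive side, it is classical that the derivatives of a bi-Lipschitz map are linear embeddings (see \cite{HM} and \cite[Chapter 7]{BL}). The content of Theorem \ref{positive} is their surjectivity.

\smallskip

All Banach spaces are real, and $\C$ is regarded as the Euclidean plane. Manifolds are connected and paracompact. We refer to \cite{BL} and \cite{DGZ} for undefined terms. The Mazur-Ulam theorem, which says that a surjective isometry between normed spaces is affine, will be used several times. We first recall the definitions from \cite{Pa} and \cite{JJS}.

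\begin{defn}
Let $M$ be a $C^1$ manifold modeled on a Banach space $X$. A \textbf{Finsler structure} (in the sense of Palais) is a family of norms $F_x$ on the spaces $T_xM$ such that, in every chart, each $F_x$ is an equivalent norm on $X$ and for every $x$ and $\varepsilon>0$,
\[
(1+\varepsilon)^{-1}F_x\le F_{x'}\le(1+\varepsilon)F_x\quad\text{for all $x'$ near $x$.}
\]
The Finsler metric $d_M$ is the infimum of the lengths $\int F_{c(t)}(c'(t))\,dt$ of piecewise $C^1$ paths.
\end{defn}

It is enough to check these conditions in one atlas. A Banach space is a Finsler manifold with $F_x=\|\cdot\|$. The algebra $C^1_b(M)$ is normed by $\max\{\|f\|_\infty,\|df\|_\infty\}$. The manifold is \textbf{$C^1$ uniformly bumpable} if there are $R,r>0$ such that for every $x\in M$ and $0<\delta<r$ some $C^1$ function $b:M\to[0,1]$ has $b(x)=1$, vanishes off the open ball of radius $\delta$ about $x$, and satisfies $\|db\|_\infty\le R/\delta$.

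\begin{defn}
A map $h$ from an open set into a Banach space $Y$ is \textbf{weakly $C^1$ smooth} if $y^*\circ h$ is $C^1$ smooth for every $y^*\in Y^*$. For manifolds this is understood in charts. A \textbf{metric isometry} between Finsler manifolds is a distance preserving bijection. It is a \textbf{weak $C^1$ Finsler isometry} if it and its inverse are weakly $C^1$ smooth.
\end{defn}

We use two facts from \cite{JS}; see also \cite[Lemmas 1.2 and 1.3]{JJS}. First, $\Lip(f)=\|df\|_\infty$ for $f\in C^1(M)$. Second, in any chart,
\begin{equation}\label{local}
\frac{d_M(x',x'')}{F_x(x'-x'')}\longrightarrow1\qquad\text{as }x',x''\to x,\ x'\ne x''.
\end{equation}
The next lemma will provide our Finsler structures.

\begin{lem}\label{criterion}
Let $h:X\to Y$ be a bijection between Banach spaces such that $h$ and $h^{-1}$ are locally Lipschitz. Suppose that for every $x\in X$ there is a seminorm $F_x$ on $X$ with
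\begin{equation}\label{strict}
\|h(x')-h(x'')\|=F_x(x'-x'')+o(\|x'-x''\|)\qquad\text{as }x',x''\to x.
\end{equation}
Then $M=(X,F)$ is a complete Finsler manifold and $h:M\to Y$ is a metric isometry.
\end{lem}

\begin{proof}
By \eqref{strict}, $F_x(v)=\lim_{t\to0^+}\|h(x+tv)-h(x)\|/t$. Hence $F_x$ is an equivalent norm. Given $\varepsilon>0$, there is therefore an open neighborhood $W$ of $x$ such that
\[
(1+\varepsilon)^{-1}F_x(x'-x'')\le\|h(x')-h(x'')\|\le(1+\varepsilon)F_x(x'-x'')\qquad(x',x''\in W).
\]
The limit formula at $x'\in W$ gives $(1+\varepsilon)^{-1}F_x\le F_{x'}\le(1+\varepsilon)F_x$, so $F$ is a Finsler structure. By \eqref{local}, for every $\varepsilon>0$ both $h:M\to Y$ and its inverse are locally $(1+\varepsilon)$-Lipschitz. Both metrics are length metrics, so subdividing paths shows that the two maps are $1$-Lipschitz. Finally, $M$ is complete because $Y$ is.
\end{proof}

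The following chain rule is essentially due to Guti\'errez and Llavona \cite{GL}.

\begin{lem}\label{chain}
Let $U\subset X$ be open and let $h:U\to Y$ be locally Lipschitz. Suppose that $y^*\circ h$ is $C^1$ smooth for all $y^*$ in a set whose span is norm dense in $Y^*$. Then $h$ is weakly $C^1$ smooth, and $h^\sharp(x)y^*:=d(y^*\circ h)(x)$ defines a bounded operator $h^\sharp(x):Y^*\to X^*$. If $f$ is $C^1$ smooth on an open subset of $Y$, then $f\circ h$ is $C^1$ smooth and
\[
d(f\circ h)(x)=h^\sharp(x)\,df(h(x)).
\]
\end{lem}

\begin{proof}
On an open set where $h$ is $\Lambda$-Lipschitz, $\|d(y^*\circ h)\|\le\Lambda\|y^*\|$ for $y^*$ in the span. By uniform convergence of derivatives, $y^*\circ h$ is $C^1$ smooth for every $y^*\in Y^*$. So $h^\sharp$ is locally bounded and strongly continuous. The formula follows from
\[
f(h(x+v))-f(h(x))=df(h(x))\big(h(x+v)-h(x)\big)+o(\|v\|),
\]
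and $h^\sharp(x)\,df(h(x))$ is continuous in $x$.
\end{proof}

\section{A Counterexample to the Myers-Nakai Theorem}

The main result of the paper is the following.

\begin{thm}\label{main}
There are WCG Banach spaces $X$ and $Y$ of density $\aleph_1$, both with equivalent $C^1$ smooth norms, and a Finsler structure $F$ on $X$, such that $M=(X,F)$ has the following properties.
\begin{enumerate}
\item[(i)] $M$ is complete and $C^1$ uniformly bumpable, and there is a weak $C^1$ Finsler isometry $h$ from $M$ onto the Banach space $Y$.
\item[(ii)] The map $f\mapsto f\circ h$ is an isometric algebra isomorphism from $C^1_b(Y)$ onto $C^1_b(M)$.
\item[(iii)] No bounded linear operator from $Y$ to $X$ has dense range. In particular, no non-empty open subset of $M$ is diffeomorphic to an open subset of $Y$.
\end{enumerate}
\end{thm}

The space $Y$ will be a direct sum $Z\oplus\ell_2(\Gamma)$. As in \cite{AL}, $X$ will be a non-trivial extension with the same kernel and quotient. Both are spaces of convergent sequences whose terms lie in varying spaces, a device familiar from lifting theory \cite{JO}. The map $h$ is assembled from slow spirals of the plane, which go back to John \cite{Jo}. We give the construction in several steps.

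Let $\Gamma$ be a set of cardinality $\aleph_1$ and let $p_n=1+\frac1{n+1}$ for $n\ge1$. Since $\int_0^1dt/t=\infty$, there are $r_n\in(0,1)$ and $C^\infty$ functions $\theta_n:[0,\infty)\to\R$ such that
\[
\theta_n=0\text{ on }[0,r_n],\qquad\theta_n=\tfrac\pi2\text{ on }[1,\infty),\qquad|t\theta_n'(t)|\le\tfrac1n.
\]
The map $\varphi_n(\zeta)=e^{-i\theta_n(|\zeta|)}\zeta$ is a diffeomorphism of $\C$. It preserves the modulus, fixes the disc $|\zeta|\le r_n$ pointwise, and sends $i$ to $1$. Its inverse is obtained by changing the sign of $\theta_n$. Differentiating, we get $\|D\varphi_n^{\pm1}(\zeta)\|\le1+\frac1n$. Define
\[
H_n=\{z\in\ell_2(\Gamma;\C):\Imag z\in\ell_{p_n}(\Gamma)\},\qquad
\|z\|_{H_n}=\|z\|_2+\frac{r_n}{n}\|\Imag z\|_{p_n}.
\]
This space is isomorphic to $\ell_2(\Gamma)\oplus\ell_{p_n}(\Gamma)$. Put $h_n(z)=(\varphi_n(z(\gamma)))_{\gamma\in\Gamma}$.

\begin{lem}\label{hn}
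The map $h_n$ is a $C^\infty$ diffeomorphism of $H_n$. If $\|z\|_2,\|z'\|_2\le R$ and $\lambda_n=1+(1+3R)/n$, then $Dh_n(z)$ and its inverse have norm at most $\lambda_n$, and
\begin{equation}\label{bilip}
\lambda_n^{-1}\|z-z'\|_{H_n}\le\|h_n(z)-h_n(z')\|_{H_n}\le\lambda_n\|z-z'\|_{H_n}.
\end{equation}
\end{lem}

\begin{proof}
On the ball of radius $r_n/2$ about a point $z$, the map $h_n$ changes only the finitely many coordinates with $|z(\gamma)|\ge r_n/2$. So it maps $H_n$ smoothly into itself. The same holds for its inverse.

Let $\|z\|_2\le R$ and $w\in H_n$. Then $\|Dh_n(z)w\|_2\le(1+\frac1n)\|w\|_2$. The vector $d=Dh_n(z)w-w$ is supported on $\{\gamma:|z(\gamma)|>r_n\}$, a set with at most $R^2/r_n^2$ elements. Hence
\[
\|\Imag d\|_{p_n}\le\|d\|_1\le\frac R{r_n}\|d\|_2\le\frac{3R}{r_n}\|w\|_2.
\]
It follows that $\|Dh_n(z)w\|_{H_n}\le\lambda_n\|w\|_{H_n}$. The same estimate holds for $h_n^{-1}$. The set $\{z\in H_n:\|z\|_2\le R\}$ is convex and invariant under both maps, which gives the remaining assertions.
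\end{proof}

Let $L$ be the $\ell_\infty$-sum of the spaces $H_n$, and let $Z\subset L$ be their $c_0$-sum. Let $Q:L\to L/Z$ be the quotient map, so that $\|Qx\|=\limsup_n\|x_n\|_{H_n}$. Define
\[
\Phi:L\to L,\qquad\Phi(x)=(h_n(x_n))_n.
\]
By Lemma \ref{hn}, $\Phi$ is a bijection, and $\Phi$ and $\Phi^{-1}$ are Lipschitz on bounded sets. Since $\lambda_n\to1$ for each fixed $R$, \eqref{bilip} also gives
\[
\|Q\Phi(x)-Q\Phi(x')\|=\|Qx-Qx'\|\qquad(x,x'\in L).
\]
Thus $Q\Phi=\Psi Q$ for a surjective isometry $\Psi$ of $L/Z$ with $\Psi(0)=0$. By the Mazur-Ulam theorem, \emph{$\Psi$ is linear}.

For a real vector $a\in\ell_2(\Gamma)$, let $Ja=(a,a,\dots)\in L$. Then $\|Ja\|=\|QJa\|=\|a\|_2$. We define
\[
Y=Z\oplus J\ell_2(\Gamma),\qquad X=\Phi^{-1}(Y),\qquad h=\Phi|_X:X\to Y.
\]
Since $Y=Q^{-1}(QJ\ell_2(\Gamma))$ and $X=Q^{-1}(\Psi^{-1}QJ\ell_2(\Gamma))$, both $X$ and $Y$ are closed \emph{linear} subspaces of $L$ containing $Z$. Let $(e_\gamma)$ be the unit vector basis of $\ell_2(\Gamma)$ and put
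\[
u_\gamma=(ie_\gamma,ie_\gamma,\dots)\in L.
\]
Then $\|u_\gamma\|\le2$ and $\Phi(u_\gamma)=Je_\gamma$. So $u_\gamma\in X$, and $(Qu_\gamma)$ is an orthonormal basis of the Hilbert space $QX$.

\begin{prop}\label{isometry}
The norms $F_x(v)=\sup_n\|Dh_n(x_n)v_n\|_{H_n}$ form a complete Finsler structure on $X$, and $h:(X,F)\to Y$ is a weak $C^1$ Finsler isometry.
\end{prop}

\begin{proof}
We check \eqref{strict}. Fix $x\in X$ and $\varepsilon>0$. Put $R=\|x\|+1$ and choose $m$ with $\lambda_n-\lambda_n^{-1}\le\varepsilon$ for $n>m$. For $x',x''$ within distance $1$ of $x$, consider the numbers
\[
\|h_n(x'_n)-h_n(x''_n)\|_{H_n}\qquad\text{and}\qquad\|Dh_n(x_n)(x'_n-x''_n)\|_{H_n}.
\]
For $n>m$ they differ by at most $\varepsilon\|x'-x''\|$, by Lemma \ref{hn}. For $n\le m$ the same is true when $x',x''$ are close enough to $x$, because $h_1,\dots,h_m$ are $C^1$ smooth. Taking suprema over $n$ proves \eqref{strict}, and Lemma \ref{criterion} applies.

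Now let $y^*\in Y^*$. Its restriction to $Z$ is given by functionals $\xi_n\in H_n^*$ with $\sum\|\xi_n\|<\infty$. The functional $y\mapsto y^*(y)-\sum\xi_n(y_n)$ vanishes on $Z$. Therefore the functionals
\begin{equation}\label{dual}
y\mapsto\xi(y_n)\quad(n\ge1,\ \xi\in H_n^*)\qquad\text{and}\qquad y\mapsto\chi(Qy)\quad(\chi\in(QY)^*)
\end{equation}
span a norm dense subspace of $Y^*$. Their compositions with $h$ are the smooth functions $x\mapsto\xi(h_n(x_n))$ and the linear functionals $\chi\Psi Q$. By Lemma \ref{chain}, $h$ is weakly $C^1$ smooth. The same description of the dual holds for $X$, so the argument also applies to $h^{-1}$.
\end{proof}

\begin{prop}\label{noniso}
No bounded linear operator $T:Y\to X$ has dense range.
\end{prop}

\begin{proof}
Suppose that $T$ has dense range. The subspaces $Y_m=H_1\oplus\dots\oplus H_m\oplus J\ell_2(\Gamma)$ have dense union in $Y$, and $Y_m$ has Rademacher type $p_m$. For each $\gamma$ choose $y_\gamma\in\bigcup_mY_m$ with $\|Ty_\gamma-u_\gamma\|<\frac12$. Since $\Gamma$ is uncountable, there are $m$ and an infinite set $\Gamma_0\subset\Gamma$ such that $\{y_\gamma:\gamma\in\Gamma_0\}$ is a bounded subset of $Y_m$.

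Let $p=p_{m+1}$, and consider the bounded operator
\[
S:Y\to\ell_p(\Gamma),\qquad Sy=\Imag\,(Ty)_{m+1}.
\]
Then $(Sy_\gamma)(\gamma)\ge\frac12$ for every $\gamma$. Let $A\subset\Gamma_0$ have $N$ elements and let $\epsilon_\gamma$ be independent random signs. By Jensen's inequality, for $\beta\in A$,
\[
\mathbb E\Big|\sum_{\gamma\in A}\epsilon_\gamma(Sy_\gamma)(\beta)\Big|^p
\ge\Big|\mathbb E\,\epsilon_\beta\sum_{\gamma\in A}\epsilon_\gamma(Sy_\gamma)(\beta)\Big|^p\ge2^{-p}.
\]
Summing over $\beta\in A$ and using the type of $Y_m$, we obtain
\[
\tfrac12N^{1/p}\le\|S\|\Big(\mathbb E\Big\|\sum_{\gamma\in A}\epsilon_\gamma y_\gamma\Big\|^p\Big)^{1/p}\le CN^{1/p_m},
\]
with $C$ independent of $N$. This is impossible for large $N$, since $p<p_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Both spaces have density $\aleph_1$. The space $Z$ is a $c_0$-sum of reflexive spaces, so $Z$ and $Y$ are WCG. For each functional $x^*$ on $X$ of one of the two kinds in \eqref{dual}, we have $(x^*(u_\gamma))_\gamma\in c_0(\Gamma)$. By density this holds for all $x^*\in X^*$, so $\{u_\gamma:\gamma\in\Gamma\}\cup\{0\}$ is weakly compact. This set and $Z$ generate $X$, so $X$ is WCG. Both $X^*$ and $Y^*$ are isomorphic to $(\sum H_n^*)_{\ell_1}\oplus\ell_2(\Gamma)$, which has the RNP. Thus $X$ and $Y$ are WCG Asplund spaces, and such spaces admit equivalent $C^1$ smooth norms \cite[Chapter VII]{DGZ}.

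By Proposition \ref{isometry} and Lemma \ref{chain}, a function $f$ on $Y$ is $C^1$ smooth if and only if $f\circ h$ is. Since $h$ is a metric isometry, composition with $h$ preserves suprema and Lipschitz constants. This proves (ii).

Take a Lipschitz $C^1$ function $b:Y\to[0,1]$ with $b(0)=1$ which vanishes off the open unit ball. The functions $b\big((h(\cdot)-h(x))/\delta\big)$ show that $M$ is $C^1$ uniformly bumpable. With Proposition \ref{isometry}, this proves (i). Finally, (iii) follows from Proposition \ref{noniso}, because the derivative of a diffeomorphism is a linear isomorphism.
\end{proof}

\begin{rem}\label{reflexive}
The spaces in Theorem \ref{main} cannot be reflexive. Indeed, let $h$ be any weak $C^1$ Finsler isometry, read in charts. By Lemma \ref{chain}, $h^\sharp(x)$ and $(h^{-1})^\sharp(h(x))$ are inverse to each other. So the model spaces have isomorphic duals, and they are isomorphic if one of them is reflexive.
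\end{rem}

The uncountability of $\Gamma$ was needed only in Proposition \ref{noniso}. Taking $\Gamma$ to be a single point, we find that the word ``weak'' cannot be removed from the case $k=1$ of the separable result \cite[Corollary 2.8]{JJS} either.

\begin{cor}
There are complete Finsler manifolds $M$ and $N$ modeled on $c_0$ such that $C^1_b(M)$ and $C^1_b(N)$ are isometric algebras, but no metric isometry from $M$ onto $N$ is everywhere G\^ateaux differentiable.
\end{cor}

\begin{proof}
Carry out the construction with $\Gamma=\{\gamma\}$, and let $N=Y$. The spaces $H_n$ are now two-dimensional, so $X$ and $Y$ are isomorphic to $c_0$. The algebras are isometric as before. Each $Dh_n(0)$ is the identity, so a derivative of $h$ at $0$ in the direction $u_\gamma$ would be equal to $u_\gamma$. But $u_\gamma\notin Y$, so this derivative does not exist. By the Mazur-Ulam theorem, every metric isometry from $M$ onto $Y$ is $h$ followed by an affine isometry of $Y$.
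\end{proof}

\section{A Myers-Steenrod Theorem on a Dense Set}

We now turn to the positive result. For locally Lipschitz maps, G\^ateaux differentiability agrees with Hadamard differentiability, so it does not depend on the charts.

\begin{thm}\label{positive}
Let $M$ and $N$ be Finsler manifolds modeled on Banach spaces $X$ and $Y$, where $Y$ is separable and has the RNP. Let $h:M\to N$ be a metric isometry. Then there is a dense set of points $x\in M$ at which $h$ is G\^ateaux differentiable and $Dh(x)$ is a linear isometry from $T_xM$ \emph{onto} $T_{h(x)}N$. In particular, $X$ and $Y$ are isomorphic.
\end{thm}

The statement is local. Denote the Finsler structures by $F$ and $G$. By \eqref{local}, we may assume that $h:U\to V$ is a bi-Lipschitz homeomorphism between open subsets of $X$ and $Y$ such that, for each $x\in U$,
\begin{equation}\label{infiso}
\frac{G_{h(x)}(h(x')-h(x''))}{F_x(x'-x'')}\longrightarrow1\qquad\text{as }x',x''\to x,\ x'\ne x''.
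\end{equation}
In particular, $X$ is separable. For $t>0$ we write
\[
\Delta_t(x,v)=\frac{h(x+tv)-h(x)}t.
\]
Let $\mathcal D$ be the Borel set of points of $U$ where $h$ is G\^ateaux differentiable. By \eqref{infiso}, $Dh(x)$ is a linear isometry from $(X,F_x)$ into $(Y,G_{h(x)})$ for $x\in\mathcal D$.

The RNP is used through two known results.
\begin{enumerate}
\item[(a)] The unit ball of every equivalent norm on $Y$ is the closed convex hull of its strongly exposed points (Phelps; see \cite[Chapter 5]{BL}).
\item[(b)] The set $U\setminus\mathcal D$ is null for every translate of every non-degenerate Gaussian measure on $X$ (see \cite[Chapter 6]{BL}, in particular Theorem 6.42).
\end{enumerate}
Such measures have full support, so $\mathcal D$ is dense in $U$. Moreover, (b) and Fubini's theorem give the following.
\begin{enumerate}
\item[(c)] Given $v_1,\dots,v_m\in X$, there is a dense set of $z\in X$ such that $z+\sum s_jv_j\notin U\setminus\mathcal D$ for almost every $s\in\R^m$.
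\end{enumerate}

First we show that $h$ is almost linear at small scales. Quantitative results of this kind are due to Gevirtz \cite{Ge}.

\begin{lem}\label{linear}
Let $x_k\to x\in U$ and $t_k\to0^+$. For $1\le j\le m$, let $(v_{j,k})_k\subset X$ and $(c_{j,k})_k\subset\R$ be bounded sequences. Then
\[
\Delta_{t_k}\Big(x_k,\sum_jc_{j,k}v_{j,k}\Big)-\sum_jc_{j,k}\Delta_{t_k}(x_k,v_{j,k})\longrightarrow0.
\]
\end{lem}

\begin{proof}
Give $X$ and $Y$ the norms $F_x$ and $G_{h(x)}$. For a bounded sequence $(v_k)$, the vector $\Delta_{t_k}(x_k,v_k)$ is defined for large $k$. By \eqref{infiso}, the rule $(v_k)\mapsto(\Delta_{t_k}(x_k,v_k))$ induces an isometry from $\ell_\infty(X)/c_0(X)$ to $\ell_\infty(Y)/c_0(Y)$ which fixes $0$. It is onto, since a bounded sequence $(w_k)$ is the image of the bounded sequence $\big(h^{-1}(h(x_k)+t_kw_k)-x_k\big)/t_k$. By the Mazur-Ulam theorem it is linear. This proves the lemma for coefficients independent of $k$. The general case follows by passing to subsequences along which the coefficients converge, since $h$ is Lipschitz.
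\end{proof}

The next proposition is the main step. It brings a given vector close to the range of the derivative, while nearly preserving the difference quotients in finitely many directions at all scales.

\begin{prop}\label{step}
Let $x\in\mathcal D$, $y\in Y$ and $\delta>0$, and let $A\subset X$ be finite. Then there are $x'\in\mathcal D$ and $w\in X$ such that
\begin{enumerate}
\item[(i)] $\|x'-x\|\le\delta$ and $\|Dh(x')w-y\|\le\delta$;
\item[(ii)] $\|\Delta_t(x',a)-\Delta_t(x,a)\|\le\delta$ for all $a\in A$ and all $t>0$ for which both terms are defined.
\end{enumerate}
\end{prop}

\begin{proof}
We may use $F_x$ and $G_{h(x)}$ as the norms of $X$ and $Y$. Let $\Lambda$ be the Lipschitz constant of $h$ for these norms. It suffices to obtain (i) and (ii) with $(\Lambda+3)\delta$ in place of $\delta$.

By (a), there are strongly exposed points $y_1,\dots,y_m$ of the unit ball of $Y$ and scalars $b_j$, $c_{a,j}$ such that
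\begin{equation}\label{approx}
\Big\|y-\sum_jb_jy_j\Big\|<\delta,\qquad\Big\|Dh(x)a-\sum_jc_{a,j}y_j\Big\|<\delta\quad(a\in A).
\end{equation}
Let $C\ge1$ be a bound for $\sum_j|b_j|$ and all the sums $\sum_j|c_{a,j}|$. Choose functionals $f_j$ with $\|f_j\|=f_j(y_j)=1$ which strongly expose $y_j$. There is $\alpha>0$ such that, for every $j$ and $u\in Y$,
\begin{equation}\label{slice}
\|u\|\le1+\alpha\ \text{ and }\ f_j(u)\ge1-\alpha\quad\Longrightarrow\quad\|u-y_j\|\le\delta/C.
\end{equation}
Put $K=2\Lambda(m+1)/\delta$. All these data are now fixed. In what follows $r>0$ is small, and $o(1)$ refers to $r\to0$.

\smallskip
\noindent\emph{Step 1: the directions.} Let
\[
v_j=\frac{h^{-1}(h(x)+ry_j)-x}r,\qquad\widetilde a=\sum_jc_{a,j}v_j,\qquad w=\sum_jb_jv_j.
\]
Then $\Delta_r(x,v_j)=y_j$, and $\|v_j\|=1+o(1)$ by \eqref{infiso}. Lemma \ref{linear} gives $\Delta_r(x,\widetilde a)=\sum_jc_{a,j}y_j+o(1)$, while $\Delta_r(x,a)=Dh(x)a+o(1)$. By \eqref{infiso} and \eqref{approx}, for small $r$,
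\begin{equation}\label{atilde}
\|a-\widetilde a\|=\|\Delta_r(x,a)-\Delta_r(x,\widetilde a)\|+o(1)<\delta\qquad(a\in A).
\end{equation}

\smallskip
\noindent\emph{Step 2: the point.} By (c), there is $z$ with $\|z-x\|\le r^2$ such that $z(s):=z+r\sum_js_jv_j$ belongs to $\mathcal D$ for almost every $s\in[0,1]^m$. On the cube $[0,K+1]^m$ define
\[
g(s)=\frac{h(z(s))-h(x)}r.
\]
By Lemma \ref{linear}, $g(s)=\sum_js_jy_j+o(1)$ uniformly on the cube. By \eqref{infiso}, $g$ is $(1+\varepsilon)$-Lipschitz in each variable, where $0\le\varepsilon=o(1)$. Thus the Lipschitz function
\[
\psi_j(s)=(1+\varepsilon)s_j-f_j(g(s))
\]
is non-decreasing in $s_j$. Its increment as $s_j$ runs over $[0,K+1]$ is at most some $\omega=o(1)$, independent of $j$ and of the other variables.

Let $e_1,\dots,e_m$ be the unit vectors of $\R^m$, and let
\[
B_j=\{s\in[0,1]^m:\psi_j(s+\tau e_j)-\psi_j(s)>\alpha\tau\text{ for some }0<\tau\le K\}.
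\]
This set is relatively open. We apply the weak type $(1,1)$ maximal inequality to $\partial\psi_j/\partial s_j$ on each line parallel to $e_j$. By Fubini's theorem, $B_j$ has measure at most $2\omega/\alpha$. So for small $r$ there is $s\in[0,1]^m\setminus\bigcup_jB_j$ with $x':=z(s)\in\mathcal D$. Also $\|x'-x\|\le(m+1)r$ for small $r$.

For $0<\tau\le K$, the vector $\Delta_{\tau r}(x',v_j)=(g(s+\tau e_j)-g(s))/\tau$ has norm at most $1+\varepsilon$, and the value of $f_j$ on it is at least $1-\alpha$. Once $\varepsilon\le\alpha$, \eqref{slice} gives
\begin{equation}\label{frozen}
\|\Delta_t(x',v_j)-y_j\|\le\delta/C\qquad(0<t\le Kr,\ 1\le j\le m).
\end{equation}

\smallskip
\noindent\emph{Step 3: the estimates.} Letting $t\to0$ in \eqref{frozen} and using \eqref{approx}, we get $\|Dh(x')w-y\|\le2\delta$. This gives (i) for small $r$.

Let $a\in A$. If $t>Kr$, then
\[
\|\Delta_t(x',a)-\Delta_t(x,a)\|\le2\Lambda\|x'-x\|/t\le\delta.
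\]
Uniformly for $0<t\le Kr$, Lemma \ref{linear} and the differentiability at $x$ give
\[
\Delta_t(x',\widetilde a)=\sum_jc_{a,j}\Delta_t(x',v_j)+o(1),\qquad\Delta_t(x,a)=Dh(x)a+o(1).
\]
For these $t$ it follows that
\begin{align*}
\|\Delta_t(x',a)-\Delta_t(x,a)\|
&\le\Lambda\|a-\widetilde a\|+\sum_j|c_{a,j}|\,\|\Delta_t(x',v_j)-y_j\|\\
&\qquad+\Big\|\sum_jc_{a,j}y_j-Dh(x)a\Big\|+o(1).
\end{align*}
By \eqref{atilde}, \eqref{frozen} and \eqref{approx}, this is at most $(\Lambda+3)\delta$ for small $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Fix $x_0\in\mathcal D$ and $\rho>0$ such that the closed ball of radius $2\rho$ about $x_0$ lies in $U$. It suffices to find a point with the required properties within distance $\rho$ of $x_0$.

Let $(a_k)$ be dense in $X$, let $(y_k)$ be a sequence whose tails are all dense in $Y$, and put $\delta_k=2^{-k}\rho$. For $k=1,2,\dots$, apply Proposition \ref{step} to $x_{k-1}$, $y_k$, $\delta_k$ and
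\[
A_k=\{a_1,\dots,a_k,w_1,\dots,w_{k-1}\},
\]
to obtain $x_k\in\mathcal D$ and $w_k\in X$. The points $x_k$ stay within distance $\rho$ of $x_0$ and converge to some $x$. The sets $A_k$ increase, so summing the estimates (ii) gives
\begin{equation}\label{uniform}
\|\Delta_t(x,a)-\Delta_t(x_k,a)\|\le\delta_k\qquad(a\in A_{k+1},\ t>0,\ t\|a\|\le\rho).
\end{equation}
This convergence is uniform in $t$. Hence, for $a\in\bigcup_kA_k$, the limits
\[
\lim_{t\to0^+}\Delta_t(x,a)\qquad\text{and}\qquad\lim_kDh(x_k)a
\]
exist and are equal. Since $h$ is Lipschitz, the same holds for all $a\in X$ by density. The second limit is linear and bounded in $a$, so $x\in\mathcal D$.

Since $w_k\in A_{k+1}$, \eqref{uniform} gives $\|Dh(x)w_k-Dh(x_k)w_k\|\le\delta_k$. Therefore $\|Dh(x)w_k-y_k\|\le2\delta_k$, and $Dh(x)$ has dense range. It is an isometry from $(X,F_x)$ into $(Y,G_{h(x)})$, so it is onto.
\end{proof}

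By Theorem \ref{main}, some hypothesis on $Y$ is needed in Theorem \ref{positive}. We finish by showing that the RNP is not enough without separability. The construction adapts Ribe's idea \cite{Ri} of following a slowly varying path of linear isomorphisms (see also \cite[Chapter 10]{BL}). Here the path is followed towards small scales, separately in each of uncountably many coordinates.

\begin{thm}\label{sharp}
There is a uniformly convex and uniformly smooth Banach space $Y$ of density $\aleph_1$ which is metrically isometric to a Finsler manifold modeled on $X=\ell_2(\aleph_1)\oplus_2Y$, although there is no injective bounded linear operator from $X$ to $Y$.
\end{thm}

\begin{proof}
Let $(E_0,|\cdot|)$ be a Hilbert space with orthonormal basis $e_0,e_1,\dots$, and let $E=e_0^\perp$. For $n\ge0$ define a surjective linear isometry $S_n:E_0\to E$ by
\[
S_ne_0=(-1)^ne_{n+1},\qquad S_ne_j=e_j\ \ (1\le j\le n),\qquad S_ne_j=e_{j+1}\ \ (j>n).
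\]
Then $S_{n+1}$ is $S_n$ followed by a quarter turn in the plane spanned by $e_{n+1}$ and $e_{n+2}$. Choose $1=r_0>r_1>\dots$ decreasing to $0$ fast enough. There is then a $C^\infty$ path $(O(t))_{t>0}$ of surjective linear isometries $E_0\to E$ with $O(t)=S_0$ for $t\ge1$ and $O(r_n)=S_n$, which performs this quarter turn on $[r_{n+1},r_n]$ with $t\|O'(t)\|\le\frac1{n+1}$.

Put $\varphi(\xi)=O(|\xi|)\xi$ and $\varphi(0)=0$. This is a norm preserving bijection $E_0\to E$, smooth away from $0$, with inverse $\zeta\mapsto O(|\zeta|)^{-1}\zeta$. Both maps are $2$-Lipschitz, and they are $(1+\frac1{n+1})$-Lipschitz on the ball of radius $r_n$. If $n\ge1$ and $|\xi|\le r_n$, then $\varphi(\xi)$ and $\xi$ have the same $n$-th coordinate.

Let $\Gamma$ have cardinality $\aleph_1$, and define the bi-Lipschitz bijection
\[
h:\ell_2(\Gamma;E_0)\to\ell_2(\Gamma;E),\qquad h(x)=(\varphi(x_\gamma))_\gamma.
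\]
Write $x^{(n)}=(\langle x_\gamma,e_n\rangle)_\gamma$ and $Wx=(2^{-n}r_nx^{(n)})_{n\ge1}$. Let $P$ be the $\ell_2$-sum of countably many copies of $\ell_{3/2}(\Gamma)$, and put
\[
X=\{x\in\ell_2(\Gamma;E_0):Wx\in P\},\qquad\|x\|^2=\|x\|_2^2+\|Wx\|_P^2.
\]
Let $Y=\{x\in X:x^{(0)}=0\}$, so that $X=\ell_2(\Gamma)\oplus_2Y$. Both spaces are isometric to closed subspaces of $\ell_2(\Gamma;E_0)\oplus_2P$. So they are uniformly convex and uniformly smooth.

Consider $g_n(x)=2^{-n}r_n(h(x)-x)^{(n)}$ for $n\ge1$. This vector is supported on $\{\gamma:|x_\gamma|>r_n\}$. As in Lemma \ref{hn}, $g_n:\ell_2(\Gamma;E_0)\to\ell_{3/2}(\Gamma)$ is locally a finite sum of smooth maps. If $\|x'\|_2,\|x''\|_2\le R$, then $g_n(x')-g_n(x'')$ has at most $2R^2/r_n^2$ non-zero coordinates. Hence
\[
\|g_n(x')-g_n(x'')\|_{3/2}\le\frac{\sqrt2R}{r_n}\,\|g_n(x')-g_n(x'')\|_2\le5R\,2^{-n}\|x'-x''\|_2.
\]
Since $g_n(0)=0$, it follows that $g=(g_n):\ell_2(\Gamma;E_0)\to P$ is $C^1$ smooth and Lipschitz on bounded sets. The identity $Wh(x)=Wx+g(x)$ now shows that $h$ maps $X$ onto $Y$, and that $h|_X$ and its inverse are Lipschitz on bounded sets.

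Define
\[
F_x(v)^2=\sum_\gamma|D\varphi(x_\gamma)v_\gamma|^2+\|Wv+Dg(x)v\|_P^2,
\]
where $|D\varphi(0)\xi|$ stands for $|\xi|$. To check \eqref{strict}, fix $x\in X$ and $n$, and let $x',x''$ be within $r_n/2$ of $x$. If $|x_\gamma|<r_n/2$, the numbers $|\varphi(x'_\gamma)-\varphi(x''_\gamma)|$ and $|D\varphi(x_\gamma)(x'_\gamma-x''_\gamma)|$ differ by at most $\frac2{n+1}|x'_\gamma-x''_\gamma|$. For the finitely many other $\gamma$ they differ by $o(\|x'-x''\|)$ as $x',x''\to x$, since $\varphi$ is smooth near $x_\gamma$. Moreover, $W+g:X\to P$ is $C^1$ smooth. Since $n$ is arbitrary, the triangle inequality in $\ell_2$ gives \eqref{strict}. By Lemma \ref{criterion}, $(X,F)$ is a Finsler manifold isometric to $Y$.

Finally, let $T:\ell_2(\Gamma)\to Y$ be a bounded operator. By Pitt's theorem, each operator $a\mapsto(Ta)^{(n)}$ from $\ell_2(\Gamma)$ to $\ell_{3/2}(\Gamma)$ is compact. So it vanishes on all but countably many vectors of the unit vector basis. Since $\Gamma$ is uncountable, $T$ vanishes on one of these vectors.
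\end{proof}

\begin{rem}
Our Finsler structures are continuous, as the definition of Palais requires, and we claim no further regularity for them. One case is not decided here. We do not know whether two isometric Finsler manifolds modeled on separable spaces without the RNP must have isomorphic model spaces, even if their algebras $C^1_b$ are isometric.
\end{rem}

\end{document}
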